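\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\Omega}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Finite type and non-compactness]{Analytic varieties, transverse
finite type, and non-compactness of the $\db$-Neumann operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $q$-dimensional complex variety in the boundary of a
smooth bounded pseudoconvex domain in $\C^n$ prevents compactness of the
$\db$-Neumann operator on $(0,q)$-forms as soon as the D'Angelo
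$(q+1)$-type is finite at one of its points. Consequently, compactness
implies subellipticity wherever the boundary is real-analytic. The
hypothesis is sharp in two respects: no prescribed rate of infinite order
contact can take its place, and neither can finite regular type when
$n\geq q+4$. We also show that every smooth bounded pseudoconvex domain is
a slice of one whose $\db$-Neumann operator is compact.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $N_q$ denote the $\db$-Neumann operator on $(0,q)$-forms of a smooth
bounded pseudoconvex domain $\D\subset\C^n$. By a solution operator on
$(0,q)$-forms we mean a bounded right inverse of $\db$, defined on the
$\db$-closed forms in $L^2_{(0,q)}(\D)$. If $N_q$ is compact, then so are
$N_{q+1}$ and the solution operator $\db^*N_q$. We refer to
\cite{FS01,S10} for these facts and for general background.

A $q$-dimensional complex variety in $b\D$ rules out the standard
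potential theoretic conditions that imply compactness of $N_q$. Whether it
rules out compactness itself was asked in \cite{FS01}. It does when $n=2$,
on locally convexifiable domains \cite{FS98,FS01}, and on domains of
bounded intrinsic geometry \cite{Z}. For general smooth domains,
\c Sahuto\u glu and Straube \cite{SS} showed that a complex manifold in the
boundary obstructs compactness of $N_1$ if, at one of its points, the Levi
form is positive definite in the transverse directions; the version for
$N_q$ is \cite[Theorem 4.21]{S10}. For discs in $\C^3$, Dall'Ara \cite{Da}
weakened this to finite regular $2$-type, that is, bounded order of contact
with two-dimensional complex manifolds. His proof uses Catlin's sharp
estimates for the Bergman kernel in $\C^2$. Some hypothesis is needed:
Wang, Yuan, and Zhang \cite{WYZ} recently found a smooth bounded
pseudoconvex Reinhardt domain in $\C^3$ that has a disc in its boundary and
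compact $N_1$. Their boundary is infinitely flat transversally to the disc.
We show here that, in every dimension, such an example must be of infinite
type in the transverse directions.

An \emph{arc} is a holomorphic germ $\gamma:(\C,0)\to(\C^d,0)$, and $\ord$
denotes the order of vanishing at $0$. For a smooth real germ $\sigma$ at
$0\in\C^d$ with $\sigma(0)=0$, put
\[
T(\sigma)=\sup_{\gamma\not\equiv0}\frac{\ord(\sigma\circ\gamma)}{\ord\gamma}.
\]
If $r$ is a defining function for $\D$ and $P\in b\D$, the D'Angelo
$(q+1)$-type \cite{D82} is $\Delta_{q+1}(P)=\inf_H T(r|_H)$, where $H$ runs
over the complex affine subspaces of dimension $n-q$ with origin $P$.

\begin{theorem}\label{main}
Let $\D$ be a smooth bounded pseudoconvex domain in $\C^n$, and let
$1\leq q\leq n-1$. Suppose that $b\D$ contains a $q$-dimensional complex
variety through a point $P$ with $\Delta_{q+1}(P)<\infty$. Then for
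$1\leq j\leq q$, no solution operator for $\db$ on $(0,j)$-forms is
compact. In particular, none of $N_1,\dots,N_q$ is compact.
\end{theorem}

The hypothesis of \cite{SS} implies $\Delta_{q+1}(P)\leq2$. That of
\cite{Da} is equivalent to the case $n=3$, $q=1$ of ours. When $q=n-1$
there is no restriction, since $\Delta_n\equiv1$. No hypothesis on the type
is needed where the boundary is real-analytic:

\begin{corollary}\label{analytic}
Let $\D$ be a smooth bounded pseudoconvex domain in $\C^n$, and let $W$ be
a relatively open, real-analytic part of $b\D$. If $\db$ has a compact
solution operator on $(0,q)$-forms, $1\leq q\leq n-1$, then $W$ contains no
$q$-dimensional complex variety, and a subelliptic estimate for
$(0,q)$-forms holds near each point of $W$.
\end{corollary}

\emph{Remark 1.} The arguments in \cite{SS,Da} compare Bergman kernels
along the normal, after normalizing the Taylor coefficients of $r$ along
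the variety. We use families of possibly singular arcs instead.
Pseudoconvexity and Siu's theorem force the jets of arcs with a given order
of contact to form a \emph{complex} analytic set (Lemma \ref{loci}). Finite
type singles out a component of this set along which the boundary, suitably
rescaled, is strictly pseudoconvex (Proposition \ref{rank}). A lower bound
for the Bergman kernel is then needed only at points where H\"ormander's
estimate supplies it.
\medskip

Our second result shows how little room there is to weaken the hypothesis
of Theorem \ref{main}. Recall from \cite{DF77} that every smooth bounded
pseudoconvex domain has a defining function $\rho$ such that
$-(-\rho)^\eta$ is plurisubharmonic in the domain for some $\eta\in(0,1)$.

\begin{theorem}\label{sharp}
Let $G=\{x\in\C^{n-m}:\rho(x)<0\}$ be a smooth bounded pseudoconvex domain,
with a defining function $\rho\in C^\infty(\C^{n-m})$ such that
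$-(-\rho)^\eta$ is plurisubharmonic in $G$ for some $\eta\in(0,1]$. Assume
that either
\begin{itemize}
\item[(a)] $m\geq1$ and $f(z)\equiv0$, or
\item[(b)] $m=3$, $f(z)=z_1^2+z_2^3+z_3^5$, and $\rho$ is plurisubharmonic.
\end{itemize}
Let $\omega$ be a positive function with $\omega(t)=O(t^N)$ as $t\to0^+$,
for every $N$. Then there is $\psi\in C^\infty(\C^{n-m}\times\C^m)$,
vanishing to infinite order on $\{z=0\}$ and satisfying
$\psi(x,z)\geq\omega(|z|)$ for small $z\neq0$, such that
\[
\D=\{(x,z):\rho(x)+|f(z)|^2+\psi(x,z)<0\}
\]
is a smooth bounded pseudoconvex domain, strictly pseudoconvex off
$bG\times\{0\}$, on which $N_1$ is compact.
\end{theorem}

Thus any $G$, even a worm domain, is a slice of a domain with compact
$N_1$. To compare with Theorem \ref{main}, write
$x=(\zeta,x',w)\in\C^q\times\C^{n-m-q-1}\times\C$ and take
$\rho=\vartheta(|\zeta|^2)+|x'|^2+|w|^2-1$, where $\vartheta\geq0$ is
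smooth, convex, and zero exactly on $(-\infty,1]$. Then $b\D$ contains the
$q$-dimensional manifold $M=\{|\zeta|<1,\ x'=0,\ w=1,\ z=0\}$, although all
the $N_j$, $j\geq1$, are compact.

Case (a) is available whenever $q\leq n-2$. The slices transverse to $M$
then have defining functions $|x'|^2+|w|^2-1+\psi$ with
$\psi\geq\omega(|z|)$. A lower bound $\psi\geq|z|^N$ would give finite
type, so the dividing line lies exactly between finite and infinite order
of contact.

Case (b) is available whenever $q\leq n-4$. Here \emph{every
$(q+1)$-dimensional complex manifold through a point of $M$ has order of
contact at most $10$ with $b\D$ at that point}. Indeed, such a manifold
contains a curve along which one of $x'$, $w-1$, $z$ has order one. If $z$
has order one, then $f(z)$ has order at most $5$: the order is $2$ if
$\ord z_1=1$; otherwise it is $3$ if $\ord z_2=1$; otherwise it is $4$ or
$5$. Along the curve, the coefficient of $|t|^{2j}$ in the defining
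function is the sum of the squared moduli of the $j$-th coefficients of
$x'$, $w-1$, and $f(z)$. It is therefore nonzero for some $j\leq5$. In
particular, the theorem of \cite{Da}, with its hypothesis taken literally,
fails in $\C^5$.
\medskip

\emph{Remark 2.} Finite type is not necessary for a variety to be an
obstruction, as convex domains show. We do not know whether finite regular
$(q+1)$-type suffices when $n=q+3$. The mechanism behind Theorem
\ref{sharp}, a flat term whose Hessian is large relative to its size,
combined with an integration by parts in the transverse variable, comes
from \cite{WYZ}. Our construction and estimates are different and need no
Fourier decomposition.
\medskip

Section 2 contains the proofs of Theorem \ref{main} and Corollary
\ref{analytic}, except for that of Proposition \ref{rank}, which occupies
section 3. Theorem \ref{sharp} is proved in section 4. We write
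$\cL_\lambda(\xi)$ for the complex Hessian of a function $\lambda$ applied
to a $(1,0)$-vector $\xi$.

\section{Proofs of Theorem \ref{main} and Corollary \ref{analytic}}

Finite type enters only through the following lemma. Part (i) is a form of
D'Angelo's openness theorem, and the proof of both parts is a variant of
his use of families of ideals \cite{D82}.

\begin{lemma}\label{ideals}
Let $\sigma$ be a smooth real germ at $0\in\C^d$ with $\sigma(0)=0$ and
$T(\sigma)\leq T\in\mathbb N$. Put $L=T^d$ and $k=L!$.
\begin{itemize}
\item[(i)] If $\sigma'(0)=0$ and the $L$-jet of $\sigma'$ is close enough
to that of $\sigma$, then $T(\sigma')\leq L$.
\item[(ii)] For every arc $\gamma\not\equiv0$ and every holomorphic
polynomial $h\neq0$ there is an arc $\gamma'$ with
\[
\ord(\sigma\circ\gamma')\geq k,\qquad
\frac{\ord(h\circ\gamma')}{k}\leq
\frac{\ord(h\circ\gamma)}{\ord(\sigma\circ\gamma)}.
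\]
\end{itemize}
\end{lemma}

To prove the lemma, let $(\cO,\mm)$ be the local ring of holomorphic germs
at $0$, and for an ideal $I$ put
$\ord_\gamma I=\min_{g\in I}\ord(g\circ\gamma)$. Fix an inner product on
the holomorphic polynomials of degree at most $L$. Given an orthonormal
basis $e=(e_i)$, write the Taylor polynomial of $\sigma$ of degree $L$ as
$\sum c_{ij}e_i\overline{e_j}$. Let $I(\sigma,e)$ be the ideal generated by
$\mm^{L+1}$ and the functions $c_{ij}e_ie_j$. Whatever the type of
$\sigma$, we have
\begin{equation}\label{maxe}
\max_e\ \ord_\gamma I(\sigma,e)
=\min\{\ord(\sigma\circ\gamma),\,(L+1)\ord\gamma\}.
\end{equation}
The left side does not exceed the right side because
$|\sigma|\leq\sum|c_{ij}e_ie_j|+C|z|^{L+1}$. For the converse, choose $e$
adapted to the filtration by order along $\gamma$. Its successive quotients
have dimension at most one, so the finite ones among the numbers
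$a_i=\ord(e_i\circ\gamma)$ are distinct. Hence so are the leading monomials
$t^{a_i}\bar t^{a_j}$, and $\sum c_{ij}e_i\overline{e_j}$ has order exactly
$\min\{a_i+a_j:c_{ij}\neq0\}$ along $\gamma$. This gives \eqref{maxe}.

Suppose $I=I(\sigma,e)$ is proper, and let $g=(g_1,\dots,g_d)$ generate a
minimal reduction of $I$. Then
$\ord(g\circ\gamma)=\ord_\gamma I\leq T\ord\gamma$ for all arcs. By the
valuative criterion, $\mm^T$ lies in the integral closure of $(g)$. So the
multiplicity of $(g)$, which is $\dim\cO/(g)$, is at most that of $\mm^T$,
which is $L$. (See \cite{HS,LT} for these standard facts.)

In particular $\dim\cO/I(\sigma,e)\leq L$ for every $e$. This is a lower
bound for the rank of a matrix that depends continuously on $e$ and on the
$L$-jet of $\sigma$. The set of orthonormal bases is compact, so the bound
persists for $\sigma'$ and all $e$. Hence $\mm^L\subset I(\sigma',e)$, and
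(i) follows from \eqref{maxe}.

For (ii), choose $e$ that attains the maximum in \eqref{maxe}. The
corresponding map $g$ satisfies $\ord(g\circ\gamma)=\ord(\sigma\circ\gamma)$,
and $\ord(g\circ\gamma')\leq\ord(\sigma\circ\gamma')$ for all $\gamma'$. It
is a branched covering of degree $l\leq L$ near $0$. Write
\[
\prod_{g(z)=y}(X-h(z))=X^l+b_1(y)X^{l-1}+\dots+b_l(y),\qquad
\theta=\min_j\frac{\ord b_j}{j}.
\]
Then $|h|\leq C|g|^\theta$, so that
$\theta\leq\ord(h\circ\gamma)/\ord(\sigma\circ\gamma)$. Choose $y_0\neq0$
so that the line $\C y_0$ is not contained in the branch locus, and so that
restriction to it preserves the order of each $b_j$. Since $l!$ divides
$k$, the preimages of $t^ky_0$ under $g$ are given by arcs
$\gamma^1(t),\dots,\gamma^l(t)$. Each has $\ord(\sigma\circ\gamma^i)\geq k$.
Up to sign, $b_j(t^ky_0)$ is the $j$-th elementary symmetric function of
the $h\circ\gamma^i$. Thus $\min_i\ord(h\circ\gamma^i)\leq k\theta$, and
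Lemma \ref{ideals} is proved.
\medskip

Now let $\D$ and $P$ be as in Theorem \ref{main}, and put $d=n-q$. By Lemma
\ref{ideals}(i), we may move $P$ and perturb the subspace $H$ for which
$T(r|_H)<\infty$. So we may assume that the variety is a $q$-dimensional
manifold $M$ and that $H$ is transverse to $M$. Choose affine coordinates
on $\C^n$ with $P=0$ and $H=\{\zeta=0\}$, where
$\zeta=(\zeta_1,\dots,\zeta_q)$ are the first $q$ coordinates. By
\cite[Lemma 1]{SS}, which builds on \cite{BF}, $M$ is defined near $P$ by
holomorphic functions $z_1,\dots,z_d$ with independent differentials, such
that $dr$ is a real multiple of $d\re z_d$ at points of $M$. Then
$(\zeta,z)$ is a local coordinate system. After adjusting the sign of $z_d$
and multiplying $r$ by a positive function, we have
\begin{equation}\label{normal}
r(\zeta,z)=\re z_d+O(|z|^2)
\end{equation}
for $\zeta$ in a ball $D$ about $0$. This normalization, like the next two
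lemmas, makes no use of finite type.

\begin{lemma}\label{homog}
Let $S$ be a connected complex manifold. Let $u$ be continuous and
plurisubharmonic on $S\times\C$, with $u(s,\eps t)=\eps^\mu u(s,t)$ for all
$\eps>0$ and some $\mu>0$. Put $u^\sharp(s)=\max_{|t|\leq1}u(s,t)$. Then
$u^\sharp\geq0$, with equality at $s$ exactly when $u(s,\cdot)\equiv0$, and
$\log u^\sharp$ is plurisubharmonic or identically $-\infty$.
\end{lemma}

The first assertion follows from $u(s,0)=0$ and the maximum principle. For
every holomorphic $g$ on an open subset of $S$, the function
$e^{\mu\re g(s)}u^\sharp(s)=\max_{|t|\leq1}u(s,e^{g(s)}t)$ is
plurisubharmonic. This is the classical criterion for plurisubharmonicity
of $\log u^\sharp$.
\medskip

Let $J_k\cong\C^{dk}$ be the space of polynomial arcs
$\gamma(t)=\gamma_1t+\dots+\gamma_kt^k$. For $1\leq j\leq k$, put
\[
\cA_{j,k}=\{(\zeta,\gamma)\in D\times J_k:\ \ord r(\zeta,\gamma(t))\geq j\},
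\qquad \cA_k=\cA_{k,k}.
\]
Let $R_j(\zeta,\gamma;t)$ be the part of the Taylor series of
$r(\zeta,\gamma(t))$ that is homogeneous of degree $j$ in $(t,\bar t)$. Its
coefficients are smooth in $\zeta$ and polynomial in $(\gamma,\bar\gamma)$.

\begin{lemma}\label{loci}
\begin{itemize}
\item[(i)] If $s\mapsto(\zeta(s),\gamma_s)$ is a holomorphic map from a
complex manifold $S$ with values in $\cA_{j,k}$, then
$R_j(\zeta(s),\gamma_s;t)$ is plurisubharmonic on $S\times\C$.
\item[(ii)] $\cA_{j,k}$ is a complex analytic subset of $D\times J_k$.
\item[(iii)] Almost every $\zeta_0\in D$ has the following property. For
each $k$, the fiber $A_k=\{\gamma:(\zeta_0,\gamma)\in\cA_k\}$ is a
countable union of complex manifolds $Y$, each carrying a holomorphic map
$\Gamma$ from a neighborhood of $\{\zeta_0\}\times Y$ in $D\times Y$ to
$J_k$ with $\Gamma(\zeta_0,\gamma)=\gamma$ and
$(\zeta,\Gamma(\zeta,\gamma))\in\cA_k$.
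\end{itemize}
\end{lemma}

Let $\mathbf n=(0,\dots,0,1)\in\C^d$. By \eqref{normal}, as $\eps\to0^+$,
\begin{equation}\label{scale}
\eps^{-j}\,r\big(\zeta(s),\gamma_s(\eps t)+\eps^jw\mathbf n\big)
\longrightarrow\re w+R_j(\zeta(s),\gamma_s;t).
\end{equation}
The convergence is locally uniform in $(s,t,w)$, with all derivatives,
because the left side is the quotient by $\eps^j$ of a smooth function that
vanishes to order $j$ on $\{\eps=0\}$. The left side is a holomorphic
pullback of $\eps^{-j}r$, so along its zero set its complex Hessian is
nonnegative on complex tangent vectors. The limit has nonvanishing
$w$-derivative and therefore inherits this property. This proves (i).

We prove (ii) by induction on $j$, starting from $\cA_{1,k}=D\times J_k$.
Suppose that $\cA_{j,k}$ is analytic, $j<k$. By resolution of
singularities, it is the image of a complex manifold $S$ under a proper
holomorphic map $\pi$. Apply (i) and Lemma \ref{homog} to
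$u(s,t)=R_j(\pi(s);t)$, on each component of $S$. The zero set of
$u^\sharp$ is $\pi^{-1}(\cA_{j+1,k})$. Since $u^\sharp$ is locally
Lipschitz, $\log u^\sharp$ has Lelong number at least $1$ at each zero of
$u^\sharp$, and Lelong number $0$ elsewhere. The superlevel sets of the
Lelong number of a plurisubharmonic function are analytic \cite{Siu}. Hence
$\pi^{-1}(\cA_{j+1,k})$ is analytic, and so is $\cA_{j+1,k}$, by Remmert's
proper mapping theorem.

For (iii), write each $\cA_k$ as a countable union of complex submanifolds.
By Sard's theorem, almost every $\zeta_0$ is a regular value of the
projection to $D$ on all of them. The local product structure of a
submersion gives the maps $\Gamma$. This proves Lemma \ref{loci}. We call a
point $\zeta_0$ as in (iii) \emph{generic}.
\medskip

The geometric fact on which Theorem \ref{main} rests is the following.

\begin{proposition}\label{rank}
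Let $\zeta_0\in D$, and suppose that $T(r(\zeta_0,\cdot))<\infty$. Then
there are $k\geq1$ and an irreducible component $X$ of the fiber $A_k$ over
$\zeta_0$ such that the complex Hessian of
$p(\gamma)=R_k(\zeta_0,\gamma;1)$ has rank at least $d-1$ at some point of
the manifold $X_{\mathrm{reg}}$.
\end{proposition}

We will use it to place large `boxes' in $\D$. The next lemma makes them
embedded, and the one after shows that they are incompatible with
compactness.

\begin{lemma}\label{inject}
Let $U\subset\C^n$ be a ball. Let $\Phi_\eps(x)\in\C^n$ be holomorphic in
$(x,\eps)\in U\times\{|\eps|<\eps_0\}$, with $\det\Phi_\eps'(x)\not\equiv0$.
Then there is a ball $B\subset U$ on which $\Phi_\eps$ is injective for all
small $\eps\neq0$.
\end{lemma}

We use induction on the order $a$ to which the determinant vanishes along
$\{\eps=0\}$. If $a=0$, apply the inverse function theorem to
$(x,\eps)\mapsto(\Phi_\eps(x),\eps)$. If $a>0$, shrink $U$ so that $\Phi_0$
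has constant rank, necessarily less than $n$. After shrinking $U$ and
$\eps_0$ further and changing coordinates in the target, we may assume that
the last component of $\Phi_0$ is zero. Dividing the last component of
$\Phi_\eps$ by $\eps$ then lowers $a$ by one and does not affect
injectivity. This proves Lemma \ref{inject}.

\begin{lemma}\label{boxes}
Let $\D\subset\C^n$ be a bounded pseudoconvex domain and $B\subset\C^n$ a
ball. Let $\Phi_\nu:B\to\D$ be injective holomorphic maps that preserve the
first $q$ coordinates, with $\operatorname{vol}\Phi_\nu(B)\to0$. Suppose
there are uniformly bounded smooth plurisubharmonic functions $\lambda_\nu$
on $\D$ and $c>0$ with $\cL_{\lambda_\nu\circ\Phi_\nu}(\xi)\geq c|\xi|^2$ on
$B$. Then for $1\leq j\leq q$, no solution operator for $\db$ on
$(0,j)$-forms is compact.
\end{lemma}

The proof combines Catlin's method for bounding the Bergman kernel from
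below \cite{C89} with the test forms of \cite{FS98}; compare also \cite{Z}.
We use H\"ormander's estimate in the following form
\cite[Chapter VIII]{De}. If $\varphi$ is plurisubharmonic, $\db\alpha=0$,
and $i\bar\alpha\wedge\alpha\leq E\,i\partial\db\varphi$ for a bounded
function $E\geq0$, then $\db v=\alpha$ has a solution with
$\int|v|^2e^{-\varphi}\leq\int Ee^{-\varphi}$, provided the right side is
finite.

Let $x_0$ be the center of $B$, let $\chi\in C_0^\infty(B)$ be nonnegative
and equal to $1$ near $x_0$, and put $\Psi_\nu=\Phi_\nu^{-1}$. Define, with
extension by zero,
\[
h_\nu=(\chi\circ\Psi_\nu)\det\Psi_\nu',\qquad
\varphi_\nu=K\lambda_\nu+\big(n\chi\log|x-x_0|^2\big)\circ\Psi_\nu .
\]
For a large $K$ independent of $\nu$, the function $\varphi_\nu$ is
plurisubharmonic on $\D$, and the Hessian of $\varphi_\nu\circ\Phi_\nu$ is
at least the identity. So for $\alpha=\db h_\nu$ we can take
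$E=C|\det\Psi_\nu'|^2$ on $\Phi_\nu(\operatorname{supp}d\chi)$ and $E=0$
elsewhere. The $\varphi_\nu$ are uniformly bounded above on $\D$, and
uniformly bounded below on the support of $E$. We obtain solutions $v_\nu$
that are bounded in $L^2(\D)$. They vanish at $\Phi_\nu(x_0)$, since
$e^{-\varphi_\nu}$ is not integrable there. Thus the holomorphic functions
$F_\nu=h_\nu-v_\nu$ are bounded in $L^2(\D)$, and
\[
\widetilde F_\nu=(F_\nu\circ\Phi_\nu)\det\Phi_\nu'
\qquad\text{satisfies}\qquad\widetilde F_\nu(x_0)=1 .
\]

Let $\beta=d\bar\zeta_1\wedge\dots\wedge d\bar\zeta_j$, where
$\zeta_1,\dots,\zeta_q$ are the first $q$ coordinates. If there were a
compact solution operator, then along a subsequence we could solve
$\db u_\nu=F_\nu\beta$ with $u_\nu$ convergent in $L^2$. Then
$\int_{\Phi_\nu(B)}|u_\nu|^2\to0$. The forms
$\widetilde u_\nu=(\det\Phi_\nu')\,\Phi_\nu^*u_\nu$ satisfy
$\db\widetilde u_\nu=\widetilde F_\nu\beta$ on $B$. By Cauchy's estimates,
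the $\Phi_\nu'$ are locally uniformly bounded, so $\widetilde u_\nu\to0$ in
$L^2_{\mathrm{loc}}(B)$. Hence $\widetilde F_\nu\to0$ as distributions.
Testing against a radial function centered at $x_0$ contradicts
$\widetilde F_\nu(x_0)=1$, and Lemma \ref{boxes} is proved.
\medskip

We can now prove Theorem \ref{main}. By Lemma \ref{ideals}(i), there is a
generic $\zeta_0$ with $T(r(\zeta_0,\cdot))<\infty$. Take $k$ and $X$ from
Proposition \ref{rank}. The rank condition holds on a nonempty open set of
regular points of $A_k$. By Baire's theorem, one of the manifolds $Y$ in
Lemma \ref{loci}(iii) contains an open part of this set. Since $p$ is
plurisubharmonic on $Y$, it is strictly plurisubharmonic on some
$(d-1)$-dimensional complex submanifold $y\mapsto\gamma_y$ of $Y$, with $y$
near $0\in\C^{d-1}$. For $x=(\zeta,y,w)\in\C^n$, put
\[
\gamma_{\zeta,y}=\Gamma(\zeta,\gamma_y),\qquad
\Phi_\eps(x)=\big(\zeta,\gamma_{\zeta,y}(\eps)+\eps^kw\mathbf n\big).
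\]
We regard $\Phi_\eps$ as a map into $\C^n$ by means of the coordinates
$(\zeta,z)$. It is holomorphic in $(x,\eps)$ and preserves $\zeta$. By
\eqref{scale},
\[
\eps^{-k}r\circ\Phi_\eps\longrightarrow
r_0(x):=\re w+R_k(\zeta,\gamma_{\zeta,y};1)
\]
with all derivatives. Choose a small ball $U$, centered at a point
$(\zeta_0,0,w_0)$, such that on $\overline U$ the function $r_0$ is
negative and strictly plurisubharmonic in $y$. Then
$\Phi_\eps(U)\subset\D$ for small $\eps>0$.

By \cite{DF77}, there are a smooth function $\mu>0$ and $\eta\in(0,1)$ such
that $-(-\mu r)^\eta$ is plurisubharmonic in $\D$. The functions
\[
\lambda_\eps=\exp\big(-(-\eps^{-k}\mu r)^\eta\big)+|\zeta|^2
\]
are smooth, plurisubharmonic, and uniformly bounded on $\D$. In
$C^2(\overline U)$,
\[
\lambda_\eps\circ\Phi_\eps\longrightarrow
\exp\big(-(-\mu(\zeta,0)\,r_0)^\eta\big)+|\zeta|^2 .
\]
The first term on the right is plurisubharmonic, being a limit of such
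functions. For fixed $\zeta$ it has the form $\kappa\circ r_0$ with
$\kappa',\kappa''>0$, so it is strictly plurisubharmonic in $(y,w)$. The
sum is therefore strictly plurisubharmonic in $x$. Consequently
$\cL_{\lambda_\eps\circ\Phi_\eps}(\xi)\geq c|\xi|^2$ on $U$ for small
$\eps>0$. In particular $\det\Phi_\eps'\neq0$, and Lemma \ref{inject} gives
a ball $B\subset U$ on which the $\Phi_\eps$ are injective. Their images
approach $M$, so their volumes tend to zero. Lemma \ref{boxes} now
completes the proof of Theorem \ref{main}.
\medskip

For Corollary \ref{analytic} we need two known results. First, if $b\D$ is
real-analytic near a point and contains no $j$-dimensional variety there,
then a subelliptic estimate for $(0,j)$-forms holds near the point
\cite{K,DF78}. Second, suppose that such an estimate, of order $\eps_0$,
holds in an open set $V$. Let $g_\delta$, $\delta\to0$, be holomorphic maps
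from the balls of radius $\delta$ in $\C^j$ into a compact subset of $V$.
If the $g_\delta'$ are uniformly bounded, each has a $j\times j$ minor that
is uniformly bounded away from zero, and
$|r\circ g_\delta|\leq C\delta^N$, then $N\leq1/\eps_0$ \cite{C83}.

By the first result, it is enough to show that $W$ contains no
$q$-dimensional variety. Suppose it does, and let $M\subset W$ be a complex
manifold of the largest possible dimension $q'\geq q$. By Theorem
\ref{main}, it suffices to find a point of $M$ where $\Delta_{q'+1}$ is
finite; we may assume $q'<n-1$. A subelliptic estimate of some order
$\eps_0$ holds for $(0,q'+1)$-forms in a neighborhood $V$ of a point of
$M$. Introduce the coordinates \eqref{normal} in $V$, with any transverse
$H$, and let $\zeta_0$ be generic. We claim that
$T(r(\zeta_0,\cdot))\leq1/\eps_0$.

Let $\gamma$ be an arc of order $l$ with
$\ord r(\zeta_0,\gamma(t))\geq k\geq l$. By Lemma \ref{loci}(iii), its
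$k$-jet extends to a holomorphic family $\gamma_\zeta$ with
$(\zeta,\gamma_\zeta)\in\cA_k$. Let $l'\leq l$ be the least order of the
$\gamma_\zeta$, and let it be attained at $\zeta'$. The maps
\[
g_\delta(\xi,\tau)=\Big(\zeta'+\xi,\
\gamma_{\zeta'+\xi}\big((2\delta+\tau)^{1/l'}\big)\Big),
\qquad|(\xi,\tau)|<\delta,
\]
satisfy the hypotheses of the second result with $N=k/l$. So
$k/l\leq1/\eps_0$, as claimed. The slice $\{\zeta=\zeta_0\}$ is affine, so
$\Delta_{q'+1}$ is finite at $(\zeta_0,0)$. This proves Corollary
\ref{analytic}.

\section{Proof of Proposition \ref{rank}}

Put $\sigma=r(\zeta_0,\cdot)$, take $k$ from Lemma \ref{ideals}, and write
$R(\gamma;t)=R_k(\zeta_0,\gamma;t)$. The analytic set $A_k$ is invariant
under the reparametrizations $\gamma(t)\mapsto\gamma(\tau t)$, $\tau\in\C$.
It is therefore cut out by the weighted homogeneous parts of its defining
functions at $0$, and so it is algebraic. Each of its finitely many
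irreducible components $X$ is invariant under reparametrization. The
condition defining $A_k$ does not involve the last coefficient $\gamma_k$,
so $X=X'\times\C^d$ with $X'\subset J_{k-1}$.

As in the theory of contact loci of ideals \cite{ELM}, each component
defines a valuation. For a holomorphic polynomial $h\neq0$, let
\[
v_X(h)=\min_{\gamma\in X}\ord(h\circ\gamma).
\]
Since $X$ is irreducible, $v_X(hf)=v_X(h)+v_X(f)$. For $\gamma'\in X'$, the
polynomial $h(\gamma'(t)+t^k\xi)$ in $(t,\xi)$ is divisible by
$t^{v_X(h)}$. Its terms of top degree in $\xi$ show that
\begin{equation}\label{izumi}
v_X(h)\leq k\deg h .
\end{equation}
Substituting a holomorphic function $\xi(t)$ for $\xi$ shows that
$\ord(h\circ\gamma)\geq v_X(h)$ for every arc whose $k$-jet lies in $X$.

Let $S(h)$ be the set of components on which $v_X(h)$ is smallest. By Lemma
\ref{ideals}(ii), if $X\in S(h)$, then
\begin{equation}\label{loj}
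\ord(h\circ\gamma)\geq\frac{v_X(h)}{k}\,\ord(\sigma\circ\gamma)
\qquad\text{for every arc }\gamma\not\equiv0 .
\end{equation}
Choose $h_0$ for which $S(h_0)$ has the fewest elements, and fix
$X\in S(h_0)$. This will be the component in Proposition \ref{rank}. For
any polynomial $f\neq0$ and large $N$, we have $S(h_0^Nf)\subset S(h_0)$,
and hence equality. So \eqref{loj} holds for $h=h_0$, and for $h=h_0^Nf$
when $N$ is large.

Write $v=v_X$, and let $h^*(\gamma)$, $\gamma\in X$, be the coefficient of
$t^{v(h)}$ in $h(\gamma(t))$. Then $h^*\not\equiv0$ and $(hf)^*=h^*f^*$.
The function $h^*$ is the restriction of a polynomial of degree at most
$v(h)$, and it has weight $v(h)$ under reparametrization. We show next that
there are many functions $f^*$, and then that they are constant on complex
manifolds in $\{p=0\}$.

\begin{lemma}\label{count}
There are polynomials $f_1,\dots,f_d$ with
$df_1^*\wedge\dots\wedge df_d^*\not\equiv0$ on $X_{\mathrm{reg}}$.
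\end{lemma}

Let $e$ be the largest number for which some
$df_1^*\wedge\dots\wedge df_e^*$ is nonzero at some
$\gamma\in X_{\mathrm{reg}}$. Near $\gamma$, every $f^*$ is constant on the
fibers of $(f_1^*,\dots,f_e^*)$. Cutting $X$ with an affine subspace, we
find an $e$-dimensional algebraic variety $Y\subset X$ that is transverse
to these fibers at $\gamma$. A linear combination of functions $f^*$ that
vanishes on $Y$ then vanishes near $\gamma$, and so on all of $X$.

The functions $f^*$ with $v(f)=j$ span a space isomorphic to
$\{v\geq j\}/\{v>j\}$. These spaces are independent, since their weights
differ. So the $f^*$ with $v(f)\leq l$ span a space of dimension
$\dim\C[z]/\{v>l\}$. By \eqref{izumi}, this is at least the dimension of
the space of polynomials of degree at most $l/k$, hence at least $cl^d$. On
the other hand, the span embeds in the space of restrictions to $Y$ of
polynomials of degree at most $l$, which has dimension $O(l^e)$. Thus
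$e\geq d$, and Lemma \ref{count} follows.

\begin{lemma}\label{constant}
Let $Z\subset X$ be an irreducible algebraic variety on which $p=0$. If $h$
satisfies \eqref{loj}, then $h^*$ is constant on $Z$.
\end{lemma}

Suppose not. Then $h^*$ is nonconstant on some irreducible algebraic curve
in $Z$, and so it has a pole at one of the points at infinity of that
curve. This gives a holomorphic map $\tau\mapsto\gamma^\tau\in Z$ on a
punctured disc, meromorphic at $\tau=0$, such that $h^*(\gamma^\tau)$ has a
pole of order $b\geq1$. By Lemma \ref{loci}(i), the function
\[
u(\tau,t)=R(\gamma^\tau;t)=\sum_{i+j=k}c_{ij}(\tau)\,t^i\bar t^j
\]
is plurisubharmonic. For $t>0$ it equals $t^kp(\gamma^\tau)=0$.

We claim that the $c_{ij}$ are bounded near $\tau=0$. Each is a power of
$|\tau|^{-2}$ times a convergent power series in $(\tau,\bar\tau)$. If they
were not all bounded, the lowest total degree in $(\tau,\bar\tau)$
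occurring in them would be a negative number $-\mu$. Then
\[
u_0(\tau,t)=\lim_{\eps\to0^+}\eps^\mu u(\eps/\tau,t)
\]
would be plurisubharmonic for $\tau\neq0$, not identically zero, and
positively homogeneous of degree $\mu>0$ in $\tau$. Setting $u_0(0,t)=0$
extends it to a continuous plurisubharmonic function on $\C^2$. By Lemma
\ref{homog}, with the roles of the variables exchanged,
$\log\max_{|\tau|\leq1}u_0(\tau,t)$ is subharmonic in $t$ or identically
$-\infty$. It equals $-\infty$ on the half-line $t>0$, which is not polar.
So $u_0\equiv0$, a contradiction. This proves the claim.

For large $N$, the formula $\widetilde\gamma(t)=\gamma^t(t^N)$ defines an
arc. The coefficients of $\gamma^\tau$ have at most poles, so Taylor's
formula gives a constant $K$, independent of $N$, such that
\begin{align*}
\sigma(\widetilde\gamma(t))&=u(t,t^N)+O\big(|t|^{N(k+1)-K}\big),\\
h(\widetilde\gamma(t))&=h^*(\gamma^t)\,t^{Nv(h)}
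+O\big(|t|^{N(v(h)+1)-K}\big).
\end{align*}
For $N>K$, the claim yields $\ord(\sigma\circ\widetilde\gamma)\geq Nk$,
whereas $\ord(h\circ\widetilde\gamma)=Nv(h)-b$. This violates \eqref{loj}
and proves Lemma \ref{constant}.
\medskip

We finish the proof of Proposition \ref{rank}. By \eqref{normal},
$p(\gamma)$ is the real part of the last component of $\gamma_k$, plus a
function of $\gamma_1,\dots,\gamma_{k-1}$. So
$\Sigma=\{p=0\}\cap X_{\mathrm{reg}}$ is a smooth real hypersurface in
$X_{\mathrm{reg}}$, and the rank of its Levi form equals that of the
complex Hessian of $p$. Suppose that this rank is everywhere at most $d-2$.

A proper analytic subset of $X_{\mathrm{reg}}$ contains no open piece of
$\Sigma$. So there is an open piece of $\Sigma$ on which $h_0^*\neq0$,
$df_1^*\wedge\dots\wedge df_d^*\neq0$, and the Levi form has constant rank.
This piece is foliated by complex manifolds whose dimension is the nullity
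of the Levi form \cite{F}, which is at least $\dim X-d+1$. Let $\Lambda$ be
a small connected piece of a leaf, and let $Z\subset X$ be its Zariski
closure, which is irreducible. Write
$p(\gamma)=\widetilde p(\gamma,\bar\gamma)$ with $\widetilde p$ a
polynomial. By polarization, $\widetilde p(\gamma,\overline{\gamma'})=0$
for $\gamma,\gamma'\in\Lambda$. Passing to the Zariski closure in one
variable at a time, we get the same for $\gamma,\gamma'\in Z$. Thus $p=0$
on $Z$.

By Lemma \ref{constant}, $h_0^*$ and the $(h_0^*)^Nf_j^*$, with $N$ large,
are constant on $\Lambda$. Since $h_0^*\neq0$ there, $f_1^*,\dots,f_d^*$
are constant on $\Lambda$. Hence $\dim\Lambda\leq\dim X-d$. This
contradiction proves Proposition \ref{rank}.

\section{Proof of Theorem \ref{sharp}}

In case (a), let $\Theta(z)=|z|^2$ and $\tau\cdot z=\tau z$. In case (b),
let $\tau\cdot z=(\tau^{15}z_1,\tau^{10}z_2,\tau^6z_3)$, so that
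$f(\tau\cdot z)=\tau^{30}f(z)$. Define $\Theta$ in this case by $\Theta=1$
on the unit sphere and $\Theta(\tau\cdot z)=|\tau|\Theta(z)$. In both cases
$\log\Theta$ is plurisubharmonic, $\Theta$ is smooth and strictly
plurisubharmonic off $0$, and
\begin{equation}\label{theta}
|z|^2\leq\Theta(z),\qquad\cL_\Theta(\xi)\geq c|\xi|^2
\qquad\text{when }0<\Theta(z)\leq1 .
\end{equation}
Indeed, at points of the unit sphere the Hessian of $\log\Theta$ is
positive definite on the complex tangent space, and the generator of the
action lies in its kernel. All the assertions follow from this by
homogeneity.

Let $Y=\C^m$ in case (a), and let $Y=\{f=y\}$, $y\in\C\setminus\{0\}$, in
case (b). Give $Y$ the K\"ahler metric $i\partial\db\Theta$, with volume
element $dV_Y$. In case (b), the form
$(i\partial\db\Theta)^2\wedge i\,df\wedge d\bar f$ is positive off $0$. It
has the same homogeneity as Lebesgue measure, since
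$2+60=2(15+10+6)$. Hence Lebesgue measure on $\C^3$ is comparable to
$dV_Y\,dA(y)$, where $dA$ is area measure. This is the property of $f$ on
which compactness depends.

\begin{lemma}\label{sweep}
Let $0<\delta\leq1$ and $Y_\delta=Y\cap\{\Theta<\delta\}$. For smooth $u$,
\[
\int_{Y_\delta}|u|^2\,dV_Y\leq C\int_{Y_\delta}
\Big(\frac\Theta\delta\,|u|^2+\delta\,|\db u|^2\Big)\,dV_Y ,
\]
where $|\db u|$ is the Euclidean norm and $C$ is independent of $\delta$
and $y$.
\end{lemma}

To see this, compute first in the K\"ahler metric. The trace of
$i\partial\db\Theta$ is $\dim Y\geq1$, and $|\partial\Theta|^2\leq\Theta$
because $\log\Theta$ is plurisubharmonic. For $v\in C_0^\infty(Y_\delta)$
we have $\|\partial v\|=\|\db v\|$, and integration by parts gives
\[
\|v\|^2\leq\Big|\int\big\langle\partial|v|^2,\partial\Theta\big\rangle\,dV_Y\Big|
\leq2\sqrt\delta\,\|v\|\,\|\db v\| .
\]
So $\|v\|^2\leq4\delta\|\db v\|^2$. Apply this to $v=\chi(\Theta/\delta)u$,
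where $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/2,\infty)$. Both
$\delta|\db(\chi(\Theta/\delta))|^2$ and $(1-\chi(\Theta/\delta))^2$ are at
most $C\Theta/\delta$. By \eqref{theta}, the K\"ahler norm of $\db u$ is at
most a constant times its Euclidean norm. Lemma \ref{sweep} follows.
\medskip

We now construct $\psi$. Choose a smooth nondecreasing function $b$ on
$\mathbb R$ that equals $1$ on $(-\infty,0]$, has bounded derivatives of
every positive order, and tends to infinity so slowly that
$\ell\,b(\ell)\leq-\log\omega(e^{-\ell/2})$ for large $\ell$. (Mollify a
step function with sufficiently sparse unit jumps.) Put
$\beta(\ell)=\int_0^\ell b$ and $a=\beta^{-1}$. Then $0<a'\leq1$, while
$a\to\infty$ and $a''/a'\to0$ at infinity. So there is $s_0>0$ such that
\begin{equation}\label{slow}
\eta a'+a''-2(a')^2/a>0\qquad\text{on }[s_0,\infty).
\end{equation}
On $\widetilde G=\{\rho(x)+|f(z)|^2<0\}$, let
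$s=s_1-\log(-\rho-|f|^2)$, with $s_1\geq0$ so large that $s\geq s_0$. In
both cases the hypotheses give $\cL_s(\xi)\geq\eta|\xi s|^2$. Define
\[
\psi(x,z)=\exp\Big(s_1-\beta\Big(\frac{-\log\Theta(z)}{1+|x|^2}\Big)\Big)
\quad(z\neq0),\qquad\psi(x,0)=0 .
\]
Since $\beta(\ell)/\ell\to\infty$, we have $\psi=O(|z|^N)$ for every $N$,
locally uniformly in $x$. Each derivative of $\psi$ is $\psi$ times a
factor of at most polynomial growth in $1/|z|$. So $\psi$ is smooth and
vanishes to infinite order on $\{z=0\}$. For small $z\neq0$ and
$\ell=\log|z|^{-2}$, \eqref{theta} gives
$\psi\geq e^{-\ell b(\ell)}\geq\omega(|z|)$.

The definitions are arranged so that
\[
\D=\{(x,z)\in\widetilde G:\lambda<1\},\qquad\text{where}\quad
\lambda=\Theta e^{\phi},\quad\phi=(1+|x|^2)\,a(s).
\]
Let $\xi'$ denote the $x$-component of $\xi$. Then
\begin{align}
\cL_\phi(\xi)&\geq(1+|x|^2)(\eta a'+a'')|\xi s|^2
-2a'|x|\,|\xi s|\,|\xi'|+a|\xi'|^2\notag\\
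&\geq(1+|x|^2)\big(\eta a'+a''-2(a')^2/a\big)|\xi s|^2
+\tfrac12a|\xi'|^2 .\label{hess}
\end{align}
By \eqref{slow}, $\log\lambda$ is plurisubharmonic. For $z\neq0$,
\[
\cL_\lambda(\xi)=\lambda\big(\cL_{\log\Theta}(\xi)+\cL_\phi(\xi)
+|\xi\log\Theta+\xi\phi|^2\big)\geq\tfrac12\lambda\,a(s)\,|\xi'|^2 .
\]
If $\cL_\lambda(\xi)=0$, then $\xi'=0$ and $\xi s=0$ by \eqref{hess}, so
$\xi\phi=0$. It follows that $\cL_\Theta(\xi)=0$, and so $\xi=0$. Thus
$\lambda$ is strictly plurisubharmonic off $\{z=0\}$.

The set $\D$ is bounded, since $x\in G$ and $\Theta<1$ on it. Along the
orbits $\tau\mapsto\tau\cdot z$, $\tau>0$, $z\neq0$, both $|f|^2+\psi$ and
$\lambda$ have positive derivative. So $\D$ is connected, and near boundary
points with $z\neq0$ it is smooth, with defining function $\lambda-1$. The
remaining boundary points form the set $K=bG\times\{0\}$, where the
differential of $\rho+|f|^2+\psi$ is $d\rho\neq0$. Hence $\D$ is smooth,
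strictly pseudoconvex off $K$, and pseudoconvex by continuity.

It remains to prove a compactness estimate. For a $(0,1)$-form $u$ that is
smooth on $\overline\D$ and lies in the domain of $\db^*$, put
$Q(u)=\|\db u\|^2+\|\db^*u\|^2$. We use three consequences of the (twisted)
Kohn--Morrey--H\"ormander formula \cite[Chapter 2]{S10}:
\begin{equation}\label{kmh}
\|u\|^2\leq CQ(u),\qquad\sum_j\|\db u_j\|^2\leq CQ(u),\qquad
\int_\D\cL_g(u)\leq CQ(u).
\end{equation}
Here $g$ is any function that is $C^2$ and plurisubharmonic near the
support of $u$, with $0\leq g\leq1$ there, and $C$ depends only on $\D$.
The last inequality also holds for $g=\lambda$, with the integral taken
over $\{z\neq0\}$, although $\lambda$ is not smooth on $\overline\D$.
Indeed, a fixed partition of unity reduces this to forms supported in a
small patch. There one translates $\lambda$ in a direction transverse to
the boundary, mollifies, and applies Fatou's lemma.

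For $N\geq1$, the set
$U_N=\{(x,z)\in\overline\D:-\rho-|f|^2<e^{s_1-\beta(N)}\}$ is a
neighborhood of $K$ in $\overline\D$. On $U_N\cap\D$ we have $a(s)>N$, and
so $|z|^2\leq\Theta<e^{-\phi}<e^{-N}$. Let $u$ be supported in $U_N$, and
let $u'$ and $u''$ be its $d\bar x$ and $d\bar z$ parts. Taking
$g=e^N|z|^2$ and $g=\lambda$ in \eqref{kmh} gives
\[
\|u''\|^2\leq Ce^{-N}Q(u),\qquad
\int_\D\lambda\,|u'|^2\leq\frac CN\,Q(u).
\]
The function $\phi$ depends only on $x$ and $f(z)$. So, up to a null set,
$U_N\cap\D$ is a union of fibers $\{x\}\times Y_\delta$ with
$\delta=e^{-\phi}<e^{-N}$, and on each fiber $\Theta/\delta=\lambda$. Apply
Lemma \ref{sweep} to the coefficients of $u'$ and integrate over the set of
fibers. This yields
\[
\|u'\|^2\leq C\int_\D\lambda\,|u'|^2+Ce^{-N}\sum_j\|\db u_j\|^2 .
\]
Hence $\|u\|^2\leq(C/N)Q(u)$ for forms supported in $U_N$, with $C$
independent of $N$.

For general $u$, take a cutoff function $\chi$ that is supported in $U_N$
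and equals $1$ near $K$. Take a second one, $\chi_1$, that vanishes near
$K$ and equals $1$ on the support of $1-\chi$. Applying the last estimate
to $\chi u$, we get
\[
\|u\|^2\leq\frac CN\,Q(u)+C_N\|\chi_1u\|^2 .
\]
The boundary is strictly pseudoconvex on the support of $\chi_1$, so the
subelliptic estimate $\|\chi_1u\|_{1/2}^2\leq C_N'Q(u)$ holds.
Interpolation between Sobolev norms now gives
\[
\|u\|^2\leq\frac{C+1}{N}\,Q(u)+C_N''\|u\|_{-1}^2 .
\]
Since $N$ is arbitrary and smooth forms are dense in the graph norm, $N_1$
is compact \cite[Proposition 4.2]{S10}. This completes the proof of Theorem
\ref{sharp}.

\end{document}
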